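\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\kA}{\mathcal A}\newcommand{\kB}{\mathcal B}
\newcommand{\kC}{\mathcal C}\newcommand{\kD}{\mathcal D}
\newcommand{\kF}{\mathcal F}\newcommand{\kH}{\mathcal H}
\newcommand{\kI}{\mathcal I}\newcommand{\kL}{\mathcal L}
\newcommand{\kM}{\mathcal M}\newcommand{\kN}{\mathcal N}
\newcommand{\kO}{\mathcal O}\newcommand{\kS}{\mathcal S}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\opp}{opp}
\DeclareMathOperator{\upp}{upp}
\DeclareMathOperator{\low}{low}

\begin{document}

\title{A single cycle of $q$-cryptomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

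\begin{abstract}
A $q$-matroid can be described by its rank function, bi-colouring, closure function, flats, hyperplanes, non-spanning spaces, bases, independent spaces, spanning spaces, dependent spaces, circuits or open spaces. Byrne, Ceria and Jurrius showed that the twelve corresponding axiom systems are cryptomorphic. We give a short, self-contained proof of their theorem over an arbitrary field. Eight of the systems are placed on a cycle, each link of which is proved in one direction only. The other four follow by taking orthogonal complements. The main new link derives the basis axioms directly from the non-spanning space axioms.
\end{abstract}

\maketitle

\section{Introduction}

Matroids on the lattice of subspaces of a vector space first appeared in Crapo's thesis \cite{C64}. Jurrius and Pellikaan \cite{JP18} reintroduced them as \emph{$q$-matroids} in order to study rank metric codes. Like classical matroids \cite{Oxl11,Whi86}, they have many equivalent definitions, called \emph{cryptomorphisms}. These do not follow formally from the classical ones, because a sum $X+Y$ of subspaces usually has points that lie in neither $X$ nor $Y$. For instance, the independent spaces need a fourth axiom.

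The rank axioms were related to independent spaces and bases in \cite{JP18}, to bi-colourings in \cite{BCJ17}, and to flats in \cite{BCIJS}. Building on those results, Byrne, Ceria and Jurrius \cite{BCJ22} proved that twelve axiom systems are cryptomorphic. Their proof is a network of fifteen links, of which thirteen go in both directions and five are quoted from the earlier papers. Ceria and Jurrius \cite{CJ24} later found three-axiom systems for independent spaces, bases and spanning spaces. They also linked circuits directly to independent spaces and addressed a gap in the treatment of bases in \cite{JP18}. Gorla and Salizzoni \cite{GS25} established several of the cryptomorphisms on finite complemented modular lattices. For the weaker structures in which the fourth independence axiom is dropped, see Maehara and Nakashima \cite{MN20}.

In this article we prove the whole twelve-fold equivalence (Theorem \ref{main}) from the axioms, using no earlier result on matroids or $q$-matroids. The proof is shown in Figure \ref{fig}. We check that each arrow is a well-defined injective map, and that going once round the cycle returns the rank function we started with. All the converse implications then follow at once.

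\begin{figure}[ht]
\[
\begin{array}{ccccccc}
\text{Rank}&\longrightarrow&\text{Bi-colouring}&\longrightarrow&\text{Closure}&\longrightarrow&\text{Flat}\\[3pt]
\big\uparrow&&&&&&\big\downarrow\\[3pt]
\text{Independence}&\longleftarrow&\text{Basis}&\longleftarrow&\text{Non-spanning}&\longleftarrow&\text{Hyperplane}
\end{array}
\]
\caption{The cycle. The spanning, dependence, circuit and open space axioms are dual to the independence, non-spanning, hyperplane and flat axioms.}
\label{fig}
\end{figure}

This order removes the laborious parts of the earlier proofs. We never pass from hyperplanes to flats, so the strong elimination axiom is not needed. We never build a rank function from a colouring, a closure function or a family of flats, so we need neither a Jordan--Dedekind argument nor local rank axioms. The augmentation axiom is derived only once, whereas the proofs in \cite{JP18,BCJ22} derive it separately from rank, bases, closure and dependence.

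What makes this order possible is Lemma \ref{key}, which obtains a strong form of basis exchange from two applications of the non-spanning axiom (N3). Its conclusion is a version of the axiom (nB3) of \cite{CJ24}, where it is deduced from the basis axioms. Our contribution is this link and the resulting cycle, and several other ingredients are known. Proposition \ref{rank-col} and property (K2) are from \cite{BCJ17}. The proof of Proposition \ref{ind-rank} is from \cite{JP18}, as is the device of proving (I4) one summand at a time. Section \ref{sec:flats} and Lemma \ref{augment} adapt classical arguments (see \cite{Oxl11,Whi86}). Versions of the results in Section \ref{sec:flats} appear in \cite{BCJ22}, from which we also take the use of duality.

Section \ref{sec:prelim} lists the axioms and states the theorem. The eight arrows are constructed in Sections \ref{sec:col}--\ref{sec:key}, and the cycle is closed in Section \ref{sec:close}. Section \ref{sec:dual} treats the four dual systems.

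\section{Preliminaries}\label{sec:prelim}

Let $E=\mathbb F^n$, where $\mathbb F$ is any field. We write $\kL(A)$ for the lattice of subspaces of $A$, and $[A,B]$ for the set of subspaces between $A$ and $B$. The letters $x,y,z$ always denote \textbf{points}, that is, $1$-dimensional subspaces of $E$. We write $A\lessdot B$, and call this pair a \textbf{step}, if $A$ has codimension $1$ in $B$. Orthogonal complements are taken for the standard dot product.

For a family $\kA\subseteq\kL(E)$, we let $\max(\kA)$ and $\min(\kA)$ be its sets of inclusion-maximal and inclusion-minimal members. The family $\low(\kA)$ consists of the spaces contained in a member of $\kA$, and $\upp(\kA)$ of those containing a member. We put $\opp(\kA)=\kL(E)\setminus\kA$ and $\kA^\perp=\{A^\perp:A\in\kA\}$. For $A,B\in\kA$, we say that $B$ \textbf{covers} $A$ in $\kA$ if $A\subsetneq B$ and no member of $\kA$ lies strictly between them.

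\begin{Definition}
A \textbf{$q$-matroid} is a pair $(E,r)$, where the \textbf{rank function} $r:\kL(E)\to\mathbb Z$ satisfies the following for all $A,B$.
\begin{itemize}
\item[(R1)] $0\le r(A)\le\dim A$.
\item[(R2)] If $A\subseteq B$, then $r(A)\le r(B)$.
\item[(R3)] $r(A+B)+r(A\cap B)\le r(A)+r(B)$.
\end{itemize}
\end{Definition}

\begin{Definition}\label{objects}
A $q$-matroid $(E,r)$ determines eleven further objects.
\begin{itemize}
\item Its \textbf{bi-colouring} makes a step $A\lessdot B$ green if $r(A)=r(B)$, and red otherwise.
\item Its \textbf{closure function} $\cl_r$ sends $A$ to the sum of the points $x$ with $r(A+x)=r(A)$.
\item Its \textbf{flats} $\kF_r$ are the spaces $F$ with $r(F+x)>r(F)$ for all $x\not\subseteq F$. Its \textbf{hyperplanes} are $\kH_r=\max(\kF_r\setminus\{E\})$.
\item Its \textbf{independent spaces} are $\kI_r=\{A:r(A)=\dim A\}$, its \textbf{spanning spaces} are $\kS_r=\{A:r(A)=r(E)\}$, and its \textbf{bases} are $\kB_r=\kI_r\cap\kS_r$.
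\item Its \textbf{dependent spaces} are $\kD_r=\opp(\kI_r)$, and its \textbf{non-spanning spaces} are $\kN_r=\opp(\kS_r)$.
\item Its \textbf{circuits} are $\kC_r=\min(\kD_r)$. Its \textbf{open spaces} $\kO_r$ are the sums of circuits, including the empty sum $0$.
\end{itemize}
\end{Definition}

We now list the axioms for these objects, as considered in \cite{BCJ22}. A \textbf{diamond} is an interval $[Z,W]$ with $\dim W=\dim Z+2$. Each of its \textbf{middle spaces} $X$ gives a \textbf{path} $Z\lessdot X\lessdot W$, made of a lower and an upper step.

\begin{Definition}
A red and green colouring of all steps satisfies the \textbf{bi-colouring axioms} if every diamond has one of four types.
\begin{itemize}
\item \emph{Zero}: all steps are green.
\item \emph{One}: all steps are red.
\item \emph{Prime}: the lower steps are red and the upper steps are green.
\item \emph{Mixed}: one path is green then red, and every other path is red then green.
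\end{itemize}
\end{Definition}

\begin{Definition}
The \textbf{closure axioms} for a map $\cl:\kL(E)\to\kL(E)$ are:
\begin{itemize}
\item[(Cl1)] $A\subseteq\cl(A)$.
\item[(Cl2)] If $A\subseteq B$, then $\cl(A)\subseteq\cl(B)$.
\item[(Cl3)] $\cl(\cl(A))=\cl(A)$.
\item[(Cl4)] If $y\subseteq\cl(A+x)$ and $y\not\subseteq\cl(A)$, then $x\subseteq\cl(A+y)$.
\end{itemize}
\end{Definition}

\begin{Definition}
The \textbf{flat}, \textbf{hyperplane} and \textbf{non-spanning space axioms} for families $\kF$, $\kH$ and $\kN$ are:
\begin{itemize}
\item[(F1)] $E\in\kF$.
\item[(F2)] If $F_1,F_2\in\kF$, then $F_1\cap F_2\in\kF$.
\item[(F3)] If $F\in\kF$ and $x\not\subseteq F$, then exactly one cover of $F$ in $\kF$ contains $x$.
\smallskip
\item[(H1)] $E\notin\kH$.
\item[(H2)] No member of $\kH$ properly contains another.
\item[(H3)] For distinct $H_1,H_2\in\kH$ and any $x$, some member of $\kH$ contains $(H_1\cap H_2)+x$.
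\smallskip
\item[(N1)] $E\notin\kN$.
\item[(N2)] $\low(\kN)=\kN$.
\item[(N3)] If $N_1,N_2\in\kN$, $N_1+N_2\notin\kN$ and $N_1\cap N_2\lessdot N$, then $N\in\kN$.
\end{itemize}
\end{Definition}

\begin{Definition}
Given a family $\kI$, write $\kM(X)=\max(\kI\cap\kL(X))$. The \textbf{independence} and \textbf{basis axioms} for families $\kI$ and $\kB$ are:
\begin{itemize}
\item[(I1)] $\kI\ne\emptyset$.
\item[(I2)] $\low(\kI)=\kI$.
\item[(I3)] If $I,J\in\kI$ and $\dim I<\dim J$, then $I+x\in\kI$ for some $x\subseteq J$ with $x\not\subseteq I$.
\item[(I4)] If $I\in\kM(X)$ and $J\in\kM(Y)$, then $I+J$ contains a member of $\kM(X+Y)$.
\smallskip
\item[(B1)] $\kB\ne\emptyset$.
\item[(B2)] No member of $\kB$ properly contains another.
\item[(B3)] If $B_1,B_2\in\kB$ and $B_1\cap B_2\subseteq A\lessdot B_1$, then $A+y\in\kB$ for some $y\subseteq B_2$.
\item[(B4)] If $I$ is maximal in $\{X\cap B:B\in\kB\}$ and $J$ is maximal in $\{Y\cap B:B\in\kB\}$, then $I+J$ contains a maximal member of $\{(X+Y)\cap B:B\in\kB\}$.
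\end{itemize}
\end{Definition}

In (B4), maximality may refer to inclusion or to dimension (compare \cite[Section 3]{CJ24}). Our proof covers both readings.

\begin{Definition}\label{dualaxioms}
The \textbf{spanning space}, \textbf{dependence}, \textbf{circuit} and \textbf{open space axioms} for families $\kS$, $\kD$, $\kC$ and $\kO$ are:
\begin{itemize}
\item[(S1)] $E\in\kS$.
\item[(S2)] $\upp(\kS)=\kS$.
\item[(S3)] If $I,J\in\kS$ and $\dim I>\dim J$, then $I\cap X\in\kS$ for some $X\lessdot E$ with $J\subseteq X$, $I\not\subseteq X$.
\item[(S4)] If $I\in\min(\kS\cap[X,E])$ and $J\in\min(\kS\cap[Y,E])$, then $I\cap J$ lies in a member of $\min(\kS\cap[X\cap Y,E])$.
\smallskip
\item[(D1)] $0\notin\kD$.
\item[(D2)] $\upp(\kD)=\kD$.
\item[(D3)] If $D_1,D_2\in\kD$, $D_1\cap D_2\notin\kD$ and $D\lessdot D_1+D_2$, then $D\in\kD$.
\smallskip
\item[(C1)] $0\notin\kC$.
\item[(C2)] No member of $\kC$ properly contains another.
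\item[(C3)] For distinct $C_1,C_2\in\kC$ and any $X\lessdot E$, some member of $\kC$ lies in $(C_1+C_2)\cap X$.
\smallskip
\item[(O1)] $0\in\kO$.
\item[(O2)] If $O_1,O_2\in\kO$, then $O_1+O_2\in\kO$.
\item[(O3)] If $O\in\kO$ and $O\not\subseteq X\lessdot E$, then exactly one member of $\kO$ covered by $O$ lies in $X$.
\end{itemize}
\end{Definition}

The theorem to be proved is the following.

\begin{Theorem}[Byrne--Ceria--Jurrius]\label{main}
For each of the eleven kinds of object in Definition \ref{objects}, sending a $q$-matroid to its object of that kind is a bijection from the $q$-matroids on $E$ to the colourings, maps or families that satisfy the corresponding axioms.
\end{Theorem}

\section{Rank, Bi-colourings and the Closure Function}\label{sec:col}

\begin{Proposition}\label{rank-col}
The rank function of a $q$-matroid increases by $0$ or $1$ on each step, and its bi-colouring satisfies the bi-colouring axioms.
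\end{Proposition}

\begin{proof}
The rank axioms give $r(A)\le r(A+x)\le r(A)+r(x)\le r(A)+1$. Hence every path in a diamond $[Z,W]$ has $d=r(W)-r(Z)$ red steps. If $d=0$ or $d=2$, the type is zero or one. If $d=1$, then (R3) forbids two middle spaces of rank $r(Z)$. So at most one lower step is green, and the type is prime or mixed.
\end{proof}

Now take any colouring that satisfies the bi-colouring axioms. Two properties of a diamond $[Z,W]$ can be read off from the four types.
\begin{itemize}
\item[(K1)] If some path has a single colour, then the whole diamond has that colour.
\item[(K2)] If $X\ne Y$ are middle spaces and $Z\lessdot X$ is green, then $Y\lessdot W$ is green.
\end{itemize}
Let $\Gamma(A)$ be the set of points $x$ such that $x\subseteq A$ or $A\lessdot A+x$ is green. Let $\cl(A)$ be the sum of these points.

\begin{Lemma}\label{gamma}
If $A\lessdot B$, then $\Gamma(A)\subseteq\Gamma(B)$, with equality if and only if the step is green.
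\end{Lemma}

\begin{proof}
The points of $B$ all lie in $\Gamma(B)$, and they all lie in $\Gamma(A)$ if and only if $A\lessdot B$ is green. If $x\not\subseteq B$, then $A+x$ and $B$ are distinct middle spaces of $[A,B+x]$. By (K2), $x\in\Gamma(A)$ implies $x\in\Gamma(B)$. By (K1), the converse holds when $A\lessdot B$ is green.
\end{proof}

\begin{Proposition}\label{col-cl}
The map $\cl$ satisfies the closure axioms and determines the colouring.
\end{Proposition}

\begin{proof}
Starting at $A$, climb along green steps until reaching a space $F$ from which no green step leads upwards. By Lemma \ref{gamma} we have $\Gamma(A)=\Gamma(F)$, and this is the set of points of $F$. Thus $\cl(A)=F=\cl(F)$, which gives (Cl1) and (Cl3). It also shows that $x\subseteq\cl(A)$ if and only if $x\in\Gamma(A)$, so $\cl$ determines the colouring. Applying Lemma \ref{gamma} along a chain of steps gives (Cl2).

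For (Cl4), let $y\in\Gamma(A+x)\setminus\Gamma(A)$. Then $x,y\not\subseteq A$, and we may assume $A+x\ne A+y$. The diamond $[A,A+x+y]$ contains the green step $A+x\lessdot A+x+y$, so by (K1) the path through $A+y$ is not all red. Its lower step is red, so its upper step is green. That is, $x\in\Gamma(A+y)$.
\end{proof}

\section{Flats, Hyperplanes and Non-spanning Spaces}\label{sec:flats}

\begin{Proposition}\label{cl-flat}
If $\cl$ satisfies the closure axioms, then $\kF=\{F:\cl(F)=F\}$ satisfies the flat axioms, and $\cl(A)$ is the least member of $\kF$ containing $A$.
\end{Proposition}

\begin{proof}
The last statement, (F1) and (F2) are immediate from (Cl1)--(Cl3). Let $F\in\kF$, $x\not\subseteq F$ and $G=\cl(F+x)$. Suppose $F\subsetneq G'\subseteq G$ with $G'\in\kF$, and take $y\subseteq G'$ outside $F$. By (Cl4), $x\subseteq\cl(F+y)\subseteq G'$, so $G'=G$. Hence $G$ covers $F$. Any cover of $F$ containing $x$ contains $G$, and so equals $G$.
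\end{proof}

\begin{Proposition}\label{flat-hyp}
If $\kF$ satisfies the flat axioms, then $\kH=\max(\kF\setminus\{E\})$ satisfies the hyperplane axioms. Moreover, $\kF$ consists of the intersections of subfamilies of $\kH$, the empty intersection being $E$.
\end{Proposition}

\begin{proof}
(H1) and (H2) are clear. For (H3), put $F=H_1\cap H_2\in\kF$. If $x\subseteq F$, take $H_1$. Otherwise, the cover of $F$ containing $x$ is not $E$, since $F\subsetneq H_1\subsetneq E$. So it lies in a member of $\kH$.

Intersections of members of $\kH$ belong to $\kF$ by (F1), (F2) and finite dimensionality. Conversely, let $F\in\kF$ and $x\not\subseteq F$. Choose $H\in\kF$ maximal subject to $F\subseteq H$ and $x\not\subseteq H$. Every cover of $H$ contains $x$, so by (F3) there is just one cover. By (F3) again, it contains every point outside $H$, so it is $E$. Hence $H\in\kH$. As $x$ was arbitrary, $F$ is the intersection of the members of $\kH$ containing it.
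\end{proof}

\begin{Proposition}\label{hyp-non}
If $\kH$ satisfies the hyperplane axioms, then $\kN=\low(\kH)$ satisfies the non-spanning space axioms, and $\kH=\max(\kN)$.
\end{Proposition}

\begin{proof}
(N2) is clear, (H1) gives (N1), and (H2) gives $\kH=\max(\kN)$. For (N3), choose $H_i\in\kH$ containing $N_i$. Then $H_1\ne H_2$ because $N_1+N_2\notin\kN$. Write $N=(N_1\cap N_2)+x$ and apply (H3).
\end{proof}

\section{Bases, Independent Spaces and Rank}\label{sec:bases}

We treat the last two arrows next, since Lemma \ref{augment} is also needed for the remaining one. If $\kI$ satisfies (I1)--(I3), then by (I3) all members of $\kM(X)$ have the same dimension, namely
\[
\rho(X):=\max\{\dim I:I\in\kI,\ I\subseteq X\}.
\]

\begin{Lemma}\label{augment}
If $\kB$ satisfies (B1)--(B3), then $\kI=\low(\kB)$ satisfies (I1)--(I3), and (B4) for $\kB$ is equivalent to (I4) for $\kI$.
\end{Lemma}

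\begin{proof}
(I1) and (I2) are clear. Let $B_1,B_2\in\kB$ and $I\subseteq B_1$. Among the members of $\kB$ that contain $I$ and have dimension $\dim B_1$, choose $B$ with $\dim(B\cap B_2)$ as large as possible. Suppose that $I+(B\cap B_2)\subseteq A\lessdot B$ for some $A$. Then (B3) gives $A+y\in\kB$ with $y\subseteq B_2$, and $y\not\subseteq A$ by (B2). So $A+y$ contradicts the choice of $B$. Hence $B=I+(B\cap B_2)$, and we can write
\[
B=I\oplus U\quad\text{with }U\subseteq B_2.
\]
The case $I=0$ gives $\dim B_1\le\dim B_2$, so by symmetry all members of $\kB$ have the same dimension. Now let $J\subseteq B_2$ with $\dim J>\dim I$. Then $\dim J+\dim U>\dim B_2$, so $J\cap U$ contains a point $x$. We have $x\not\subseteq I$ and $I+x\subseteq B$, which proves (I3).

The members of $\kI\cap\kL(X)$ are the subspaces of the spaces $X\cap B$ with $B\in\kB$. Hence the inclusion-maximal spaces $X\cap B$ form the family $\kM(X)$. They all have dimension $\rho(X)$, so they are also the spaces $X\cap B$ of greatest dimension. Under either reading, (B4) is therefore the same statement as (I4).
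\end{proof}

Together with (B2), this gives the seventh arrow.

\begin{Corollary}\label{bas-ind}
If $\kB$ satisfies the basis axioms, then $\kI=\low(\kB)$ satisfies the independence axioms, and $\kB=\max(\kI)$.
\end{Corollary}

\begin{Proposition}\label{ind-rank}
If $\kI$ satisfies the independence axioms, then $\rho$ is a rank function, and $\kI=\{A:\rho(A)=\dim A\}$.
\end{Proposition}

\begin{proof}
Only (R3) needs an argument. Extend some $I_0\in\kM(X\cap Y)$ to $I\in\kM(X)$ and to $J\in\kM(Y)$. By (I4),
\[
\rho(X+Y)\le\dim(I+J)\le\dim I+\dim J-\dim I_0=\rho(X)+\rho(Y)-\rho(X\cap Y).\qedhere
\]
\end{proof}

\section{Non-spanning Spaces and Bases}\label{sec:key}

In this section $\kN$ satisfies the non-spanning space axioms and $\kB=\min(\opp(\kN))$. Thus $B\in\kB$ means that $B\notin\kN$ while every proper subspace of $B$ is in $\kN$.

\begin{Lemma}\label{key}
Let $A\lessdot B$ with $B\in\kB$, and let $H$ be a maximal member of $\kN$ containing $A$. Then $A+y\in\kB$ for every point $y\not\subseteq H$.
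\end{Lemma}

\begin{proof}
The spaces $H$ and $A+y$ have sum $H+y\notin\kN$ and intersection $A\lessdot B$. If $A+y$ were in $\kN$, then (N3) would give $B\in\kN$. So $A+y\notin\kN$.

By (N2), it remains to show that every $A'\lessdot A+y$ other than $A$ is in $\kN$. Take two distinct middle spaces of the diamond $[A\cap A',B]$. They are in $\kN$, their sum is $B\notin\kN$, and their intersection is $A\cap A'\lessdot A'$. So (N3) gives $A'\in\kN$.
\end{proof}

\begin{Proposition}\label{non-bas}
The family $\kB$ satisfies the basis axioms, and $\kN=\opp(\upp(\kB))$.
\end{Proposition}

\begin{proof}
(B2) is clear, (N1) gives (B1), and (N2) gives the formula for $\kN$. For (B3), apply Lemma \ref{key} to $A\lessdot B_1$. Since $B_2\notin\kN$, some point $y\subseteq B_2$ lies outside $H$, and then $A+y\in\kB$.

By Lemma \ref{augment}, the family $\kI=\low(\kB)$ satisfies (I1)--(I3), and it remains to prove (I4). We claim that for all subspaces $X,Y$,
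\begin{equation}\label{swap}
I\in\kM(X)\quad\Longrightarrow\quad\rho(X+Y)=\rho(I+Y).
\end{equation}
Extend $I$ to $K\in\kM(I+Y)$. If the claim fails, then $K\notin\kM(X+Y)$, so $K\lessdot K+z\subseteq B$ for some $z\subseteq X+Y$ and $B\in\kB$. Choose $A\lessdot B$ containing $K$ but not $z$, and take $H$ as in Lemma \ref{key}. Since $A+z=B\notin\kN$, we have $z\not\subseteq H$. So the subspace $H$ cannot contain both $X$ and $Y$. Take a point $y\not\subseteq H$ in one of them. Then $y\not\subseteq K$ and $K+y\subseteq A+y\in\kB$. If $y\subseteq X$, then $I+y$ contradicts the maximality of $I$. If $y\subseteq Y$, then $K+y$ contradicts the maximality of $K$. This proves \eqref{swap}.

For $I\in\kM(X)$ and $J\in\kM(Y)$, two applications of \eqref{swap} give $\rho(X+Y)=\rho(I+Y)=\rho(I+J)$. Hence every member of $\kM(I+J)$ belongs to $\kM(X+Y)$, and (I4) holds.
\end{proof}

\section{The Cycle of Cryptomorphisms}\label{sec:close}

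Let $(E,r)$ be a $q$-matroid. Starting from its bi-colouring, the arrows of Figure \ref{fig} produce in turn $\cl$, $\kF$, $\kH$, $\kN$, $\kB$, $\kI$ and $\rho$. Directly from the definitions, $\cl=\cl_r$, $\kF=\kF_r$ and $\kH=\kH_r$. We now identify the other four.

\begin{Lemma}\label{rankfacts}
\leavevmode
\begin{enumerate}
\item For $A\subseteq B$, we have $r(A)=r(B)$ if and only if $\cl(A)=\cl(B)$.
\item Every $I\in\max(\kI_r\cap\kL(A))$ has dimension $r(A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Along a chain of steps from $A$ to $B$, both $r$ and $\cl$ stay constant on green steps and grow on red ones (Lemma \ref{gamma}). This gives (1). In (2), maximality gives $r(I+x)=r(I)$ for all $x\subseteq A$. So $I\subseteq A\subseteq\cl(I)$, whence $\cl(I)=\cl(A)$ and $\dim I=r(I)=r(A)$.
\end{proof}

\begin{Proposition}\label{round}
We have $\kN=\kN_r$, $\kB=\kB_r$, $\kI=\kI_r$ and $\rho=r$.
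\end{Proposition}

\begin{proof}
A space $A$ lies in a hyperplane if and only if $\cl(A)\ne E$. By Lemma \ref{rankfacts}(1), this gives $\kN=\kN_r$, and so $\kB=\min(\kS_r)$. Every spanning space contains a basis by Lemma \ref{rankfacts}(2), and no proper subspace of a basis is spanning, by (R1). Hence $\kB=\kB_r$. Every independent space lies in a basis, by Lemma \ref{rankfacts}(2) with $A=E$. Every subspace of a basis is independent, as the rank drops by at most $1$ at each step down. Hence $\kI=\kI_r$, and Lemma \ref{rankfacts}(2) now says that $\rho=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for the systems on the cycle]
The seven arrows leading from bi-colourings back to rank functions are injective, because each of the corresponding statements recovers its input from its output. Fix a system on the cycle other than the rank axioms. Let $f$ be the composite of the arrows from rank functions to that system, and let $g$ be the composite of the remaining arrows, so that $g$ is injective. We have just seen that $f$ is the map of Definition \ref{objects} and that $gf$ is the identity. Then $gfg=g$, so $fg$ is the identity too. Hence $f$ is a bijection.
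\end{proof}

In particular, all eight arrows are bijections, with the inverses described above. The other explicit translations between these systems in \cite{BCJ22} also follow.

\begin{Corollary}
In a $q$-matroid $(E,r)$ with closure function $\cl$, the following hold.
\begin{enumerate}
\item $r(A)=\min\{\dim I:I\subseteq A,\ \cl(I)=\cl(A)\}$.
\item A space $I$ is independent if and only if $\cl(A)\ne\cl(I)$ for all $A\lessdot I$.
\item Every maximal chain of flats from $\cl(0)$ to $\cl(A)$ has $r(A)+1$ members. The hyperplanes are the flats of rank $r(E)-1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (1) follows from Lemma \ref{rankfacts} and (R1). By (1), a space is dependent if and only if some proper subspace has the same closure. With (Cl2) this gives (2). For (3), note that $r(\cl(A))=r(A)$ by Lemma \ref{rankfacts}(1). A cover of a flat $F$ has the form $\cl(F+x)$ with $x\not\subseteq F$, so it has rank $r(F)+1$.
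\end{proof}

\section{Spanning Spaces, Dependent Spaces, Circuits and Open Spaces}\label{sec:dual}

The map $A\mapsto A^\perp$ is an inclusion-reversing involution with $\dim A^\perp=n-\dim A$. It exchanges sums with intersections, and points with subspaces of codimension $1$. As in \cite{JP18}, the \textbf{dual} of a rank function $r$ is defined by
\[
r^*(A)=\dim A-r(E)+r(A^\perp).
\]

\begin{Lemma}\label{dual}
The map $r\mapsto r^*$ is an involution on the set of rank functions, and
\[
\kS_r=\kI_{r^*}^\perp,\qquad \kD_r=\kN_{r^*}^\perp,\qquad \kC_r=\kH_{r^*}^\perp,\qquad \kO_r=\kF_{r^*}^\perp .
\]
\end{Lemma}

\begin{proof}
We have $r^*(0)=0$, and on a step $A\lessdot B$ the function $r^*$ increases by $1-(r(A^\perp)-r(B^\perp))\in\{0,1\}$. This gives (R1) and (R2). Axiom (R3) for $r^*$ follows from the dimension formula and (R3) for $r$, applied to $A^\perp$ and $B^\perp$. Substitution gives $r^{**}=r$.

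By definition, $r^*(A^\perp)=\dim A^\perp$ if and only if $r(A)=r(E)$. This is the first identity. Exchanging $r$ with $r^*$ and applying $\opp$ gives the second. Taking minimal members gives the third, since $\kH_{r^*}=\max(\kN_{r^*})$. Taking sums gives the fourth, since the flats are the intersections of hyperplanes (Proposition \ref{flat-hyp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for the remaining systems]
Taking orthogonal complements turns the independence, non-spanning space, hyperplane and flat axioms, line by line, into the four systems of Definition \ref{dualaxioms}. Here we use that, given (I2), axiom (I1) is equivalent to $0\in\kI$. By Lemma \ref{dual}, each of the maps $r\mapsto\kS_r,\kD_r,\kC_r,\kO_r$ is therefore a composite of three bijections: duality, a bijection from Section \ref{sec:close}, and $\kA\mapsto\kA^\perp$.
\end{proof}

\begin{Remark}
The strong elimination axiom (H3$'$), which \cite{BCJ22} proves by induction as a tool, is now a consequence of the theorem. It says that if $H_1,H_2$ are hyperplanes, $x$ lies in neither, and $y$ lies in $H_1$ but not in $H_2$, then some hyperplane contains $(H_1\cap H_2)+x$ but not $y$. To see this, let $G$ be the cover of the flat $F=H_1\cap H_2$ that contains $x$. Since $F\subseteq G\cap H_1\subsetneq G$, we have $G\cap H_1=F$, and so $y\not\subseteq G$. By Proposition \ref{flat-hyp}, some hyperplane contains $G$ but not $y$.
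\end{Remark}

\end{document}
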